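\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Optimal localization of Wannier functions in Weyl semi-metals and Chern insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well the occupied bands of a three-dimensional crystal can be localized when the gap is open or closes at conical points. The answer is fixed by the length $\ell$ of the shortest Dirac string in the Brillouin zone. For any number of bands, the second moment of every orthonormal Wannier basis, cut off at distance $R$, is at least $(v_c\ell/4\pi^2)\ln R-C$, where $v_c$ is the cell volume. The coefficient is always sharp. For insulators and generic Weyl semi-metals, a single basis attains the bound at all $R$ up to an additive constant. We also construct bases that come arbitrarily close to the optimal coefficient and decay as $|x|^{-5/2}$, the best possible power when $\ell>0$. This power was previously known only for gapped bands.
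\end{abstract}

\maketitle

\section{Introduction}

The quantized Hall conductance of a two-dimensional (2D) electron gas is the Chern number of its occupied bands \cite{TKNN}. Thouless noticed that the same integer obstructs the localization of Wannier functions (WFs) \cite{Thouless}. For insulators in 2D and 3D, this obstruction is now understood as a dichotomy. If the Chern numbers vanish, the WFs can be chosen to decay exponentially \cite{Panati,Brouder}. If not, Monaco {\it et al.} proved that the moments $\langle|x|^{2s}\rangle$ can be made finite for all $s<1$, while the Marzari--Vanderbilt spread \cite{MV} is infinite for every choice of WFs \cite{MPPT}.

More is known about the tails of the WFs in Chern insulators. In 2D, a logarithmic divergence of the spread was seen numerically in Ref.~\cite{TV}. The $|x|^{-2}$ tail produced by vortices of the Bloch gauge was worked out in Refs.~\cite{GTB,Li,BTY1}. In 3D, Becker, Tao and Yang obtained the decay $|x|^{-7/3}$ \cite{BTY1}, and recently the optimal decay $|x|^{-5/2}$ \cite{BTY2}. These 3D results assume a gap. They fix the exponent of the tail but not its smallest possible size.

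In a Weyl semi-metal the gap closes at isolated nodes \cite{Wan,BB}. Its topology is described by a homology class of Dirac strings joining the nodes \cite{MT}. Xiong and Tong \cite{XT} proposed to treat such semi-metals and insulators in one framework, by defining Wannier centers through the position modulo a lattice constant. This extends the Wilson-loop picture of Refs.~\cite{Yu,SV} to gapless bands. The modular position does not distinguish different unit cells, however, so it does not tell how far a state extends. Cornean {\it et al.} \cite{CGLM} obtained localized WFs for metals by enlarging the occupied subspace. To our knowledge, the optimal localization of the occupied subspace itself has remained undetermined.

In this paper we solve this problem with the true position operator, for semi-metals and insulators together. We find the exact rate at which the minimal spread diverges. It is proportional to the length of the shortest Dirac string, which is given by an explicit formula in terms of the nodes and the anomalous Hall vector. We also extend the $|x|^{-5/2}$ law to semi-metals.

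Our starting point is that a suitably cut off spread is exactly a Ginzburg--Landau energy in momentum space. Such energies are known to concentrate on vortex lines of minimal length \cite{JS,ABO}, also for line bundles over closed manifolds \cite{CDO} and for general order-parameter spaces \cite{CO}. Those theorems concern the leading order, and they do not cover a bundle of higher rank with monopoles. We borrow a compactness theorem and the vortex-ball method from that theory, and prove the required bound with a bounded remainder.

Section \ref{sec2} states the result and applies it to the Weyl models of Ref.~\cite{XT}. Section \ref{sec3} proves the lower bound, Sec.~\ref{sec4} constructs the optimal WFs, and Sec.~\ref{sec5} concludes.

\section{Wannier functions and Dirac strings in multi-band systems}\label{sec2}

We consider a continuum or tight-binding crystal with cell volume $v_c$. Its Brillouin torus $\T$ has volume $|\T|=(2\pi)^3/v_c$. Lengths are measured in a fixed unit, $c$ and $C$ denote positive constants, and $|\cdot|$ is the Hilbert--Schmidt norm for matrices. A function $w$ corresponds to the cell-periodic functions
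\[
u(k,x)=\sum_{\mathbf r}e^{-ik\cdot(x+\mathbf r)}w(x+\mathbf r),
\]
where $\mathbf r$ runs over the lattice. Then $x$ acts as $i\nabla_k$, and $u(k+G)=e^{-iG\cdot x}u(k)$ for reciprocal vectors $G$.

Let $P(k)$ be the projector on the $m$ occupied bands. We assume that it is smooth outside a finite, possibly empty, set $W\subset\T$ of nodes. Near each node $k_a$ we assume that $P(k_a+t\omega)$ extends smoothly to $t=0$ as a function of $t\ge0$ and the unit vector $\omega$. This holds when the direct gap opens linearly in every direction, as it does at Weyl, Dirac and linear multifold nodes. The occupied states then form a smooth vector bundle $E$ over the compact manifold $X$ obtained from $\T$ by replacing each node by its sphere of directions. With $d(k)=\min\{1,\dist(k,W)\}$, we have $|\partial^\gamma P|\le C_\gamma d^{-|\gamma|}$.

A {\it Wannier basis} is a set $w_1,\dots,w_m$ whose lattice translates form an orthonormal basis of the occupied subspace. Equivalently, $U=(u_1,\dots,u_m)$ is a measurable frame with $U^\dagger U=1$ and $UU^\dagger=P$. We measure its spread up to distance $R$ by
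\begin{equation}
\Omega_R=\sum_{n=1}^m\int\phi_R(x)\,|w_n(x)|^2\,d^3x,\qquad
\phi_R(x)=\frac{|x|^2}{1+|x|^2/R^2}.
\label{spread}
\end{equation}
As $R\to\infty$, this increases to the total second moment. Measuring each $w_n$ from its own optimal center changes the infimum of $\Omega_R$ only by $O(1)$. Indeed, a lattice translation moves that center into the home cell, the first derivative with respect to the center vanishes there, and the Hessian of $\phi_R$ is at most $2$.

The Berry curvature $\mathbf F=i\tr(P\,\nabla P\times\nabla P)$ is integrable. Let $2\pi q_a$ be its flux out of the node $k_a$, and let
\[
\mathbf K=\frac1{2\pi}\int_\T\mathbf F\,d^3k
\]
be the anomalous Hall vector \cite{Haldane}. A {\it Dirac string} is an integer combination $\Gamma$ of oriented curves in $\T$ such that
\begin{equation}
\int_\Gamma\alpha\cdot dk=\frac1{2\pi}\int_\T\alpha\cdot\mathbf F\,d^3k
\quad\text{for every smooth curl-free field }\alpha\text{ on }\T .
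\label{string}
\end{equation}
Taking $\alpha$ to be a gradient or a constant shows what this means. A net number $q_a$ of strands leaves $k_a$, there are no other end points, and the total displacement is $\mathbf K$. The zero set of a generic section of $\det E$ is a Dirac string. End points and displacement determine a class in $H_1(\T,W;\mathbb Z)\cong H^2(X;\mathbb Z)$, so the Dirac strings are exactly the representatives of the class dual to $c_1(E)$ \cite{MT}.

Let $\ell$ be the least length of a Dirac string, counted with multiplicity. List the nodes of positive and negative charge as $k_1^+,\dots,k_p^+$ and $k_1^-,\dots,k_p^-$, each repeated $|q_a|$ times. For $p\ge1$,
\begin{equation}
\ell=\min\Big\{\sum_{i=1}^p|\mathbf v_i|:\ \mathbf v_i=k^-_{\pi(i)}-k_i^++G_i,\ \ \sum_{i=1}^p\mathbf v_i=\mathbf K\Big\},
\label{ell}
\end{equation}
where the minimum is over permutations $\pi$ and reciprocal vectors $G_i$. For $p=0$, $\ell=|\mathbf K|$. This is the minimal connection of Ref.~\cite{BCL}, with an extra constraint on the displacement.

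To prove Eq.~(\ref{ell}), note that straight segments realize its right-hand side. Conversely, any string of finite length (that is, any integral current obeying Eq.~(\ref{string})) splits into $p$ arcs and countably many loops whose lengths add \cite[4.2.25]{Federer}. Each piece is at least as long as its displacement, and the displacement of a loop is a reciprocal vector. The triangle inequality finishes the proof.

The same argument shows that a shortest string consists of finitely many straight segments and closed geodesics. Moreover, no strand can leave a point in a direction different from that of a strand entering it, since cutting the corner would shorten the string. Call a node {\it terminal} if the strands at it all leave or all enter. Away from its terminal nodes, a shortest string therefore consists of disjoint open segments and closed geodesics. Their multiplicities can jump only at the other nodes.

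We write $\|w\|_{\mathbf r}$ for the $L^2$ norm of $w$ in the cell at $\mathbf r$, and set
\[
\lambda=\frac{2\pi\ell}{|\T|}=\frac{v_c\,\ell}{4\pi^2}.
\]

\medskip\noindent{\bf Theorem.} {\it
(a) There is a constant $C$, depending only on $P$, such that every Wannier basis satisfies
\[
\Omega_R\ge\lambda\ln R-C\qquad\text{for all }R\ge1 .
\]
(b) If some shortest string has multiplicity at most $m$, there is a Wannier basis with
\[
\Omega_R\le\lambda\ln R+C\qquad\text{for all }R\ge1 .
\]
(c) In all cases, for every $\eta>0$ there is a Wannier basis such that, for all $R\ge1$, $n$ and $\mathbf r$,
\[
\Omega_R\le(\lambda+\eta)\ln R+C_\eta,\qquad \|w_n\|_{\mathbf r}\le C_\eta(1+|\mathbf r|)^{-5/2}.
\]}

The hypothesis of (b) holds if $p\le m$, which includes all insulators. It also holds if all $|q_a|\le1$ and no four nodes lie on a straight line of $\T$. To see this, take the segments of Eq.~(\ref{ell}), or one closed line of displacement $\mathbf K$ if $p=0$. Split off every full turn around a closed geodesic and translate it away from everything else. At most $p$ embedded segments remain, and two of them can overlap only if their end points are collinear.

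The theorem has the following consequences.

{\it Dichotomy.} In all cases $\inf\Omega_R/\ln R\to\lambda$. WFs of finite spread exist if and only if all $q_a=0$ and $\mathbf K=0$. Thus they never exist for a Weyl semi-metal, but they do exist for a Dirac semi-metal with $\mathbf K=0$.

{\it Moments.} The identity $|x|^{2s}=\frac{2\sin\pi s}{\pi}\int_0^\infty\phi_R(x)R^{2s-3}dR$ holds for $0<s<1$. Together with $\Omega_R\le mR^2$, it gives in case (b)
\begin{equation}
\inf\sum_n\int|x|^{2s}|w_n|^2\,d^3x=\frac{\lambda}{2(1-s)}+O(1),\qquad s\uparrow1 .
\end{equation}
In general the remainder is $o(1/(1-s))$. This gives the exact rate at the threshold found in Ref.~\cite{MPPT}.

{\it Sharp cutoff.} One checks directly that $|\phi_R-|x|^2\mathbf 1_{|x|<R}|\le\frac{10}3(\phi_{2R}-\phi_R)$. For the basis of (b), $\Omega_{2R}-\Omega_R$ is bounded. Hence that basis also obeys $\sum_n\int_{|x|<R}|x|^2|w_n|^2=\lambda\ln R+O(1)$.

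{\it Size of the tail.} If $a=\limsup|\mathbf r|^5\sum_n\|w_n\|^2_{\mathbf r}$ is finite, summing over cells gives $\Omega_R\le(4\pi a/v_c+o(1))\ln R$. Therefore every Wannier basis obeys
\begin{equation}
\limsup_{|\mathbf r|\to\infty}|\mathbf r|^5\sum_n\|w_n\|_{\mathbf r}^2\ge\frac{v_c^2\,\ell}{16\pi^3}.
\end{equation}
In particular, the exponent in (c) is optimal whenever $\ell>0$.

{\it Hall conductivity.} In units of the conductance quantum, the anomalous Hall conductivity of the occupied bands has magnitude $\sigma_H=|\mathbf K|/2\pi$. Thus $\lambda\ge v_c\sigma_H/2\pi$, with equality for insulators and for a single pair of Weyl nodes.

\medskip
We now evaluate $\lambda$ for the model studied in Ref.~\cite{XT},
\[
H=\sin k_x\,\sigma_x+\sin k_y\,\sigma_y+M(k)\sigma_z,\qquad
M(k)=M_0+0.2(\cos k_x+\cos k_y)+0.4\cos k_z .
\]
The section $P(k)(1,0)^T$ vanishes where $\sin k_x=\sin k_y=0$ and $M(k)>0$. Its winding there is the sign of $\cos k_x\cos k_y$. For $M_0=-0.5$ this zero set is a single segment, so $\ell=|\mathbf K|=2\arccos\frac14$ and $\lambda=\arccos(\frac14)/2\pi^2$.

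For $M_0=-0.3$ there are six nodes. Put $k_1=\arccos(-\frac14)$ and $k_2=\arccos\frac34$. The zero set has one segment of length $2k_1$ over $(k_x,k_y)=(0,0)$, and two oppositely directed segments of length $2k_2$ over $(0,\pi)$ and $(\pi,0)$. Any other pairing in Eq.~(\ref{ell}) has two vectors of length at least $\pi$. The same pairing with other $G_i$ lengthens one of the short segments to at least $2\pi-2k_2$. In both cases the total is at least $2\pi+2k_2\approx7.73$. Hence
\[
\ell=2k_1+4k_2\approx6.54,\qquad |\mathbf K|=2k_1-4k_2\approx0.76 .
\]
Part (b) applies at both values of $M_0$. In the second example, the spread diverges more than eight times faster than the Hall conductivity alone would require.

\section{Lower bound on the spread}\label{sec3}

In this section we prove part (a). Throughout, $\eps=1/R$.

\subsection{The spread as a Ginzburg--Landau energy}

For each $x$, the minimum over $y$ of $|x|^2|y|^2+R^2|y-w|^2$ is $\phi_R(x)|w|^2$. It is attained at $y=w/(1+\eps^2|x|^2)$. Parseval's identity therefore gives
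\begin{equation}
|\T|\,\Omega_R=\min_Y\int_\T\big(|\nabla Y|^2+R^2|Y-U|^2\big)\,d^3k ,
\label{GL}
\end{equation}
where $Y$ has the same quasi-periodicity as $U$. The minimizer is the convolution of $U$ with $R^2e^{-R|k|}/4\pi|k|$. It is $C^1$, has operator norm at most $1$, and obeys $|\nabla Y|\le CR$.

Let $V=PY$ and $D=P\nabla$. Let $S=(V^\dagger V)^{1/2}$ and $\delta=|S-1|$, which is the distance from $V$ to the set of orthonormal frames of $E$ at $k$. Define the energy density
\[
e=|DV|^2+R^2\delta^2 .
\]
We have $DV=P\nabla Y+P(\nabla P)(1-P)Y$ and $|Y-U|^2\ge\delta^2+|(1-P)Y|^2$. Where $d\ge\eps^{1/4}$ and $R$ is large, $(1+R)|\nabla P|^2\le R^2$. The inequality $(a+b)^2\le(1+\eps)a^2+(1+R)b^2$ then gives
\begin{equation}
\cE:=\int_{d\ge\eps^{1/4}}e\;d^3k\le(1+\eps)\,|\T|\,\Omega_R .
\label{energy}
\end{equation}
Also $|\nabla\delta|\le|DV|\le CR$ where $d\ge\eps$.

Next we define the vorticity. If $\delta\le\frac12$, then $|\det V|\ge2^{-m}$. Fix a smooth radial truncation $v$ of $\det V$, with $|v|\le1$ and with $v=\det V/|\det V|$ when $|\det V|\ge2^{-m}$. It is a section of $\det E$, and $|Dv|^2+R^2(1-|v|^2)^2\le Ce$. Put
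\begin{equation}
\mathbf J=\frac1{2\pi}\big[\nabla\times\Imag(\bar vDv)+\mathbf F\big]
=\frac1{2\pi}\big[\Imag(\overline{Dv}\times Dv)+(1-|v|^2)\mathbf F\big].
\label{vort}
\end{equation}
This field vanishes where $\delta<\frac12$, and $|\mathbf J|\le C(e+|\mathbf F|)$. Its flux out of a closed surface is the enclosed charge. If $\delta<\frac12$ on the boundary of a disc that avoids $W$, the flux through the disc is an integer, namely the winding number of $\det V$ in a smooth gauge on the disc.

\subsection{Energy on a surface}

The following lemma adapts the vortex-ball construction of Jerrard and Sandier \cite{Jerrard,Sandier} to frames. See Ref.~\cite{MRV} for a version with general target manifolds. The important point is that the constant $2\pi$ does not depend on $m$.

\medskip\noindent{\bf Lemma.} {\it There are $c,C_0>0$, depending only on $P$, for which the following holds with
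\[
\Lambda(s)=2\pi\ln(s/\eps)-C_0 .
\]
Let $\eps\le h\le1$. Let $\Sigma_0$ be a compact region of a plane, sphere, cylinder or cone, and let $\Sigma$ be its intrinsic $h$-neighborhood. Suppose that $d$ and the injectivity radius of the surface are at least $h$ on $\Sigma$. Put $\cE_\Sigma=\int_\Sigma e$, and suppose that $s\le ch$, $\Lambda(s)>0$ and $s\cE_\Sigma\le ch\Lambda(s)$.

Then $\Sigma_0\cap\{\delta\ge\frac12\}$ is covered by disjoint closed geodesic discs $B_i\subset\Sigma$ of total radius at most $s\cE_\Sigma/\Lambda(s)$. Each disc lying in the interior of $\Sigma_0$ carries an integer flux $\nu_i$ of $\mathbf J$, and $\int_{B_i}e\ge|\nu_i|\Lambda(s)$.}

\medskip\noindent{\it Proof.} Consider first a geodesic circle of radius $r\in[\eps,ch]$, on which $\delta<\frac12$ and which encloses a flux $\nu\ne0$. Its length lies between $r$ and $2\pi r$. Put $\sigma=r/|\nu|$. Write $V=\Pi S$, with $\Pi$ an orthonormal frame, and let a prime denote the derivative along the circle. With the anti-Hermitian matrix $Z=\Pi^\dagger\Pi'$,
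\[
\Pi^\dagger V'=\big(S'+\tfrac12[Z,S]\big)+\tfrac12\{Z,S\}.
\]
The first term is Hermitian and the second is anti-Hermitian. The first has norm at least $|\delta'|$, because $\tr\{(S-1)[Z,S]\}=0$. The second has norm at least $(1-\delta)|Z|$, as one sees in an eigenbasis of $S$. Thus
\begin{equation}
e\ge|\delta'|^2+R^2\delta^2+(1-\delta)^2|Z|^2 .
\label{polar}
\end{equation}

Choose a smooth gauge on the disc whose connection is bounded by $C/h$. In this gauge $\Pi$ is a loop $\sum_j\Pi_je^{ij\varphi}$ of unitary matrices, with $\varphi$ proportional to arc length. Its winding number is $\nu=\sum_jj|\Pi_j|^2$, so $\sum_jj^2|\Pi_j|^2\ge|\nu|$. Hence the derivative of this loop has squared $L^2$ norm at least $2\pi/\sigma$. The connection changes the $L^2$ norm by at most $C\sqrt r/h$. Since $r\le h$, we obtain
\[
I:=\oint|Z|^2\ge\frac{2\pi}\sigma\big(1-C\sqrt{\sigma/h}\big).
\]
Let $\delta_*$ be the maximum of $\delta$ on the circle. The length is at least $\eps$, so
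\[
\delta_*^2\le\eps^{-1}\oint\delta^2+2\oint|\delta\delta'|\le2\eps\oint(|\delta'|^2+R^2\delta^2).
\]
Equation (\ref{polar}) now gives $\oint e\ge(1-\delta_*)^2I+\delta_*^2/2\eps\ge(I^{-1}+2\eps)^{-1}$. For any sufficiently large $C_1$, therefore,
\begin{equation}
\oint e\ge g(\sigma):=\frac{2\pi\,(1-C_1\sqrt{\sigma/h})}{\sigma+C_1\eps}.
\label{circle}
\end{equation}
We take $c\le1/(4C_1^2)$, so that $g$ is positive and decreasing on $[0,s]$. Let $\bar g(\sigma)=\int_0^\sigma g$. Then $\bar g(\sigma)/\sigma$ is decreasing, and $\bar g(s)\ge\Lambda(s)$ for a suitable $C_0$.

Choose a maximal $\eps$-separated subset of $\Sigma_0\cap\{\delta\ge\frac12\}$, and draw a disc of radius $\eps$ about each of its points. These discs cover the set. The concentric discs of radius $\eps/2$ are disjoint, and each carries an energy at least $c_0>0$, because $|\nabla\delta|\le CR$. Whenever two discs meet, replace them by a disc that contains both and whose radius is the sum of their radii. This yields disjoint discs with $\int_{B_i}e\ge c_0r_i/\eps$.

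Let $\nu_i$ be the flux through $B_i$ if $B_i$ lies in the interior of $\Sigma_0$, and let $\nu_i=0$ otherwise. Choose $C_1\ge2\pi/c_0$, so that $g(0)\le c_0/\eps$. For small $\sigma>0$ we then have
\begin{equation}
r_i\ge\sigma|\nu_i|,\qquad \int_{B_i}e\ge r_i\,\bar g(\sigma)/\sigma .
\label{inv}
\end{equation}
Now increase $\sigma$ up to $s$. Expand the discs with $r_i=\sigma|\nu_i|$ so as to keep this equality, and leave the others fixed. Merge discs when they touch. Reset $\nu_i$ to zero when a disc reaches the boundary of $\Sigma_0$.

These operations preserve Eq.~(\ref{inv}). An expanding disc gains an energy at least $|\nu_i|g(\sigma)\,d\sigma$, by Eq.~(\ref{circle}). For a fixed disc, the required energy decreases. Under merging, radii and energies add, and $|\nu_i|$ is subadditive. At every stage, Eq.~(\ref{inv}) bounds the total radius by $s\cE_\Sigma/\Lambda(s)\le ch$, so Eq.~(\ref{circle}) remains applicable. At $\sigma=s$, Eq.~(\ref{inv}) gives the lemma. \hfill$\square$

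\subsection{Concentration on a shortest string}

Suppose that part (a) is false. Then $\ell>0$, and by Eq.~(\ref{energy}) there is a sequence of Wannier bases and radii $R\to\infty$ along which
\begin{equation}
\cE-2\pi\ell\ln R\to-\infty .
\label{contra}
\end{equation}
We pass to subsequences freely. The measures $\mathbf 1_{d\ge\eps^{1/4}}\,e\,d^3k/\ln R$ converge weakly to a measure $\mu$, with $\mu(\T)\le2\pi\ell$.

We use the compactness theorem of Alberti, Baldo and Orlandi \cite[Theorem 1.1(i)]{ABO}. It concerns complex functions $v$ on a bounded Lipschitz domain of $\mathbb R^3$ with
\[
\int\big(|\nabla v|^2+\eps^{-2}(1-|v|^2)^2\big)\le C\ln(1/\eps),\qquad\eps\to0 .
\]
It states that, along a subsequence, $\frac1{2\pi}\nabla\times\Imag(\bar v\nabla v)$ converges in the flat norm to a one-dimensional rectifiable current with integer multiplicities.

In a smooth local gauge with Berry connection $\mathbf A$, our $v$ satisfies this hypothesis. The field $\mathbf J$ differs from the above expression by the curl of $(1-|v|^2)\mathbf A/2\pi$, and the latter tends to zero in $L^1$. A diagonal argument gives an integer-multiplicity current $\Gamma$ on $\T\setminus W$ such that
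\begin{equation}
\Big|\int\alpha\cdot\mathbf J\,d^3k-\int_\Gamma\alpha\cdot dk\Big|\le o(1)\,\big(\sup|\alpha|+\sup|\nabla\times\alpha|\big).
\label{flat}
\end{equation}
This holds uniformly for smooth $\alpha$ supported in any fixed compact set disjoint from $W$.

We claim that the length measure $\|\Gamma\|$ obeys
\begin{equation}
2\pi\|\Gamma\|\le\mu .
\label{density}
\end{equation}
The argument follows Ref.~\cite{JS}. Take a unit vector $\hat n$ and a smooth function $\chi$ supported in a small ball away from $W$. Cut a larger ball into the planes $k\cdot\hat n=t$, and let $\cE_t$ be the energy in each plane. Then $\int\cE_t\,dt\le C\ln R$.

If $\cE_t\le(\ln R)^4$, apply the lemma with fixed $h$ and $s=(\ln R)^{-10}$. Then $\Lambda(s)=(2\pi-o(1))\ln R$, and the total radius is at most $(\ln R)^{-6}$. Replacing $\chi$ by its central value in each disc, we find in this plane
\[
\Big|\int\chi\,\mathbf J\cdot\hat n\Big|\le\frac1{\Lambda(s)}\int|\chi|\,e+\frac C{(\ln R)^2}.
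\]
If $\cE_t>(\ln R)^4$, integration by parts in Eq.~(\ref{vort}) bounds the left-hand side by $C(1+\cE_t^{1/2})\le C\cE_t/(\ln R)^2$. Integrating over $t$ and passing to the limit gives $2\pi|\int_\Gamma\chi\,\hat n\cdot dk|\le\int|\chi|\,d\mu$. Since $\chi$ and $\hat n$ are arbitrary, Eq.~(\ref{density}) follows. In particular, $\Gamma$ has finite length.

If $\alpha$ is curl-free and vanishes near $W$, Eq.~(\ref{vort}) gives $\int\alpha\cdot\mathbf J=\frac1{2\pi}\int\alpha\cdot\mathbf F$. Thus $\Gamma$ satisfies Eq.~(\ref{string}) for such $\alpha$. A general curl-free field equals $\nabla f$ near a node $k_a$, with $f(k_a)=0$. Subtracting the gradient of a cutoff multiple of $f$ makes it vanish near $k_a$. The correction is uniformly bounded and has arbitrarily small support, so Eq.~(\ref{string}) holds for all curl-free fields.

Hence $\Gamma$ is a Dirac string, and its length is at least $\ell$. Comparing with Eq.~(\ref{density}) and $\mu(\T)\le2\pi\ell$, we conclude that {\it $\Gamma$ is a shortest string and $\mu=2\pi\|\Gamma\|$}. The energy in any compact set disjoint from $\Gamma\cup W$ is therefore $o(\ln R)$.

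\subsection{The bounded remainder}

We now slice along $\Gamma$. Slicing by distance functions adapted to a minimal connection goes back to Refs.~\cite{BCL,Sandier2}; here it is done locally around $\Gamma$. Using the structure found in Sec.~\ref{sec2}, we cover $\Gamma$ by regions of three kinds.

(i) About each terminal node, take the ball $t<t_0$, where $t$ is the distance from the node.

(ii) About each half of an open segment of length $L$, take the cone $t_0<t<L/2$, $\theta<2\theta_0$. Here $t$ is the distance, in $\mathbb R^3$, from the terminal node at that end, and $\theta$ is the angle to the segment.

(iii) About each closed geodesic, take the cylinder $\theta<2\theta_0$. Here $t$ is the coordinate along the axis, and $\theta$ is the distance from it.

Choose $t_0$ and then $\theta_0$ small. The regions are then embedded and disjoint, and the closure of each cone or cylinder meets $\Gamma\cup W$ only on its axis. The two cones of one segment are disjoint because they lie in tangent balls. In every region $|\nabla t|=1$. Let $n(t)$ be the number of strands that cross the slice $t$, so that $\int n(t)\,dt$, summed over all regions, equals $\ell$.

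In a cone or cylinder, let $N(t,\theta)$ be the flux of $\mathbf J$, in the direction of $\Gamma$, through the part of the slice $t$ inside the circle $\theta$. We consider $\theta_0/2<\theta<\theta_0$, and show that $N=n$ for almost all slices and many circles.

The shell $\theta_0/2\le\theta\le\theta_0$, slightly extended in $t$, has energy $o(\ln R)$. So for all $\theta$ outside a set of measure $o(1)$, the wall $\theta=\text{const}$ has energy at most $\ln R$. Apply the lemma to such a wall, with fixed $h$ and $s=\sqrt\eps$. Since $\Lambda(s)>\ln R$, all the fluxes $\nu_i$ vanish, and the total radius is at most $\sqrt\eps$.

Discard the values of $t$ whose circles meet these discs, a set of measure at most $2\sqrt\eps$. No flux passes through the wall between two remaining circles. By the divergence theorem, $N$ and $n$ then change between these circles by the same enclosed charge. Thus $N(t,\theta)-n(t)$ equals an integer $z(\theta)$ for all remaining $t$.

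To find this integer, fix an interval $I$ of $t$ without nodes. For $\psi\in C_c^\infty(I\times(\theta_0/2,\theta_0))$, use the field
\[
\alpha=\Big(\int_\theta^{\theta_0}\psi(t,\theta')\,d\theta'\Big)\nabla t
\]
in Eq.~(\ref{flat}). Both $|\alpha|$ and $|\nabla\times\alpha|$ are at most $C\sup|\psi|$, and the left-hand side of Eq.~(\ref{flat}) is $|\iint\psi\,(N-n)|$. Hence $N-n\to0$ in $L^1(I\times(\theta_0/2,\theta_0))$, and $z(\theta)=0$ outside a set of measure $o(1)$.

For large $R$, we thus have a set of $\theta$ of measure at least $\theta_0/4$ on which $N=n$, except for a set of $t$ of measure at most $2\sqrt\eps$. Fubini's theorem gives the statement we need: for all $t$ outside a set of measure $4\sqrt\eps$, the equality $N(t,\theta)=n(t)$ holds on a set of $\theta$ of measure at least $\theta_0/8$.

Take such a slice, with energy $\cE_t$. Let $h(t)$ be a small fixed multiple of the smaller of $1$ and the distance from $t$ to the nodes on the axis. Assume $h\ge\eps^{1/4}$, which discards a further set of measure $O(\eps^{1/4})$. We claim that
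\begin{equation}
\cE_t\ge2\pi n(t)\ln R-C\big(1+|\ln h(t)|\big).
\label{slice}
\end{equation}
We may suppose that $\cE_t\le2\pi n\ln R$. Apply the lemma to the part $\theta\le\theta_0$ of the slice, with $s=c_1h$ and $c_1$ small. For large $R$ we have $\Lambda(s)\ge\pi\ln R$, so the total radius is at most $2nc_1h$. The discs therefore miss some circle with $N=n$. The fluxes of the discs inside that circle add up to $n$, so $\cE_t\ge n\Lambda(c_1h)$. This proves Eq.~(\ref{slice}).

In the balls (i), the slices are whole spheres with flux $\pm n(t)$. The same application of the lemma, with $h=t/2\ge\eps^{1/4}$, gives Eq.~(\ref{slice}) directly.

Finally, $|\ln h(t)|$ is integrable, and the discarded slices cost only $O(\eps^{1/4}\ln R)$. Integrating Eq.~(\ref{slice}) over all regions gives $\cE\ge2\pi\ell\ln R-C$. This contradicts Eq.~(\ref{contra}) and proves part (a).

\section{Construction of optimal Wannier functions}\label{sec4}

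\subsection{A frame with prescribed vortex lines}

Adding regular points to $W$ changes neither our assumptions nor the set of Dirac strings. We may therefore assume that a polygonal string $\Gamma$ consists of straight edges joining points of $W$. Suppose that $\Gamma=\Gamma_1+\dots+\Gamma_m$, where the edges of each $\Gamma_n$ have multiplicity one and meet only at their ends. The string in part (b) has this form, since the copies of a multiple edge can be assigned to different $\Gamma_n$.

Along an edge of length $L$, use a longitudinal coordinate $z\in(0,L)$ and a transverse coordinate $y=\rho e^{i\varphi}$, with $\varphi$ winding positively about the edge. Put $b(z)=z(L-z)/L$. For small $\alpha_0$, the tubes $\rho<\alpha_0b(z)$ about distinct edges are disjoint in $X$. In each tube, $(z,y/b)$ are smooth coordinates on $X$ up to its boundary, and $b$ is comparable to $d$.

Define a line bundle $L_n$ over $X$ by gluing the trivial bundle over $X\setminus\Gamma_n$ to the trivial bundles over the tubes of $\Gamma_n$, with transition function $e^{i\varphi}$. Its Chern class is dual to $\Gamma_n$. Complex vector bundles over a 3D complex are classified by their rank and first Chern class. Hence there is a smooth unitary isomorphism $L_1\oplus\dots\oplus L_m\cong E$ over $X$.

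The constant unit sections over $X\setminus\Gamma_n$ become an orthonormal frame $u_1,\dots,u_m$ of $E$. Each $u_n$ is smooth on $X\setminus\Gamma_n$. In the tubes of $\Gamma_n$,
\begin{equation}
u_n=e^{i\varphi}f,\qquad|\partial^\gamma f|\le C_\gamma d^{-|\gamma|}.
\label{local}
\end{equation}
In particular, with $\kappa=1$,
\begin{equation}
|\nabla u_n|\le\kappa/\rho+C/d\ \text{ in these tubes},\qquad|\nabla u_n|\le C/d\ \text{ elsewhere}.
\label{grad}
\end{equation}

For any frame obeying Eq.~(\ref{grad}), insert $Y=\min\{1,\dist(k,\Gamma\cup W)/\eps\}\,U$ in Eq.~(\ref{GL}). The $\eps$-neighborhood of $\Gamma\cup W$ has volume $O(\eps^2)$, and the integrand there is $O(\eps^{-2})$. Outside it, $\rho^{-2}$ contributes at most $2\pi L\ln R+C$ for each edge. The function $1/(\rho d)$ is integrable over the tubes, and $d^{-2}$ is integrable over $\T$. Writing $|\Gamma|$ for the length, we obtain
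\begin{equation}
|\T|\,\Omega_R\le2\pi\kappa^2|\Gamma|\ln R+C .
\label{upper}
\end{equation}
With $\kappa=1$ and $|\Gamma|=\ell$, this proves part (b).

\subsection{Decay cell by cell}

For part (c), start from any shortest string. Bend each copy of each edge slightly at its midpoint, using a different direction for each copy, and add the corners to $W$. The resulting string has multiplicity one, and its length is as close to $\ell$ as we wish. We take it as $\Gamma_1$, with the other $\Gamma_n$ empty.

The restriction of $w_n$ to the cell $\mathbf r$ is the Fourier coefficient at $\mathbf r$ of the periodic function $e^{ik\cdot x}u_n(k)$, with $x$ in the home cell. The smooth factor $e^{ik\cdot x}$ does not affect the bounds below, and we omit it. A function obeying $|\partial^\gamma u|\le C_\gamma d^{-|\gamma|}$ has coefficients $O(|\mathbf r|^{-3})$. Indeed, its dyadic piece at $d\sim\zeta$ contributes at most $C\zeta^3(1+\zeta|\mathbf r|)^{-4}$. This takes care of $u_2,\dots,u_m$.

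For $u_1$, a straight vortex line concentrates the tail near a plane, where it decays only as $|\mathbf r|^{-2}$. As in Ref.~\cite{BTY2}, we cure this with a singular phase and van der Corput's lemma. That work uses helical lines and an angular phase. We need a different phase, which keeps the lines straight, lets them end at nodes, and costs little spread.

Let $Q=N_0\,2^{1/3}$, with $N_0$ a large integer. Let $j_0$ be the first positive zero of the Bessel function $\mathcal J_0$. Fix a smooth function $\beta$ supported in $[\frac14,\frac{11}4]$ and equal to $j_0$ on $[\frac34,\frac94]$. In each tube, replace $u_1$ by $e^{i\Phi}u_1$, where
\begin{equation}
\Phi=\sum_{l\ge0}\beta(\xi-l)\,\sin\!\big(Q^l\ln b(z)\big),\qquad
\xi=\frac{\ln(\alpha_0b/\rho)}{\ln Q}.
\label{phase}
\end{equation}
This phase vanishes near the wall of the tube, and at most three terms are nonzero at any point. On the support of the $l$th term, $Q^l|b'|/b\le\alpha_0/\rho$. Also $|\nabla\xi|\le2/(\rho\ln Q)$. Thus Eq.~(\ref{grad}) holds with $\kappa=1+C_*(\alpha_0+1/\ln Q)$, where $C_*$ depends only on $\beta$. For small $\alpha_0$ and large $Q$, Eq.~(\ref{upper}) gives the first bound in (c). From now on, constants may depend on $\alpha_0$ and $Q$.

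Choose a smooth $\chi$ supported in $[\frac34,\frac94]$, with $\sum_{l\in\mathbb Z}\chi(\xi-l)=1$. Decompose $e^{i\Phi}u_1$ using the cutoffs $\chi(\xi-l)$ with $l\ge0$. What remains has derivatives $O(d^{-|\gamma|})$, and so contributes $O(|\mathbf r|^{-3})$. Decompose further in $z$, into dyadic intervals on which $b\sim\zeta=2^{-i}$. The piece labeled by $(i,l)$ has length $O(\zeta)$ and width $\rho\sim\varrho:=\zeta Q^{-l}$.

On this piece, only the terms $l-1$, $l$ and $l+1$ of Eq.~(\ref{phase}) occur, and the middle one has amplitude exactly $j_0$. Expand each of them with $e^{i\beta\sin s}=\sum_n\mathcal J_n(\beta)e^{ins}$. The piece becomes
\[
\sum_{\mathbf n\in\mathbb Z^3\setminus\{0\}}a_{\mathbf n}(z,y)\,e^{i\omega_{\mathbf n}\ln b(z)},\qquad
\omega_{\mathbf n}=Q^{l-1}(n_1+n_2Q+n_3Q^2).
\]
The term $\mathbf n=0$ is absent because $\mathcal J_0(j_0)=0$. By Eq.~(\ref{local}) and the rapid decay of $\mathcal J_n$ and its derivatives in $n$,
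\[
|\partial_z^j\partial_y^\gamma a_{\mathbf n}|\le C_{j\gamma q}\,|\mathbf n|^{-q}\,\zeta^{-j}\varrho^{-|\gamma|}\qquad\text{for every }q .
\]

The number $n_1+n_2Q+n_3Q^2$ is a nonzero algebraic integer in a cubic field. Its product with its two conjugates is a nonzero integer, and the conjugates are $O(|\mathbf n|)$. Hence $|\omega_{\mathbf n}|\ge cQ^l|\mathbf n|^{-2}$. Moreover $(\ln b)''=-z^{-2}-(L-z)^{-2}$. So for every $\mathbf r$, the phase $\omega_{\mathbf n}\ln b+k\cdot\mathbf r$ has a second derivative in $z$ of size at least $cQ^l|\mathbf n|^{-2}\zeta^{-2}$.

Van der Corput's lemma \cite[Ch.~VIII, \S1]{Stein} states that, on an interval where $|\psi''|\ge\tau$,
\[
\Big|\int a\,e^{i\psi}dz\Big|\le C\tau^{-1/2}\Big(\sup|a|+\int|a'|\,dz\Big).
\]
It holds equally for vector-valued $a$. Apply it at fixed $y$, integrate over the transverse area $O(\varrho^2)$, and sum over $\mathbf n$. The Fourier coefficient of the piece is at most
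\[
C\zeta Q^{-l/2}\varrho^2=C\zeta^{1/2}\varrho^{5/2}.
\]
Each derivative in $k$ produces a sum of the same form, with an extra factor $O(|\mathbf n|/\varrho)$. Three integrations by parts therefore improve this bound by the factor $(1+\varrho|\mathbf r|)^{-3}$. At fixed $i$, the values of $\varrho$ form a geometric sequence, so
\[
\|w_1\|_{\mathbf r}\le C|\mathbf r|^{-3}+C\sum_i\zeta^{1/2}\sum_{l\ge0}\frac{\varrho^{5/2}}{(1+\varrho|\mathbf r|)^3}\le C|\mathbf r|^{-5/2}.
\]
This proves part (c).

If $P$ is smooth on $X$ as a map into operators from $L^2$ to continuous functions of $x$, Eq.~(\ref{local}) also holds in the supremum norm. The same proof then gives $|w_n(x)|\le C(1+|x|)^{-5/2}$ at every point.

\section{Conclusions}\label{sec5}

The localization of WFs in 3D insulators and conical semi-metals is governed by one length. The minimal spread grows as $(v_c\ell/4\pi^2)\ln R$, where $\ell$ is the length of the shortest Dirac string. It is finite exactly when $\ell=0$, and otherwise the best decay is $|x|^{-5/2}$. The winding of Wannier centers detects the homology class of the Dirac string, while the size of the Wannier tails measures its shortest representative.

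Some cases are not covered. If every shortest string has multiplicity larger than $m$ somewhere, we have determined the leading coefficient but not the remainder. The analogy with nearly parallel vortex filaments \cite{CJ} suggests a term of order $\ln\ln R$ there. Nodal lines and nodes with nonlinear dispersion lie outside our assumptions, and we have not imposed any symmetry on the WFs.

\end{document}
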